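# Multi-quadratic quad equations with any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-valued quad equation for a variable on an $N$-dimensional quadric is associated with every pencil containing that quadric. For $N=1$ it yields Atkinson's version of Hirota's discrete KdV equation and the primary model Q4\* of Atkinson and Nieszporski. For $N>1$ it does not project to any system with fewer components. The discriminant factorises for every $N$, and one formula gives all $2^{d-1}$ solutions on the $d$-dimensional cube. We also determine which solutions of the multi-valued equation admit Bäcklund transformations, and obtain soliton solutions and a vector form of Hirota's equation.

## 1. Introduction

Our subject is a quad equation whose dependent variable lies on a quadric of arbitrary dimension $N\ge1$. Take two symmetric bilinear forms on $V=\mathbb C^{N+2}$: a non-degenerate form $\langle\cdot,\cdot\rangle$, and any form $B$ that is not a multiple of it. They span the pencil

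$$
B_\lambda=B+\lambda\langle\cdot,\cdot\rangle,\qquad B_\infty=\langle\cdot,\cdot\rangle,\qquad \Omega_\lambda=\{x\in\mathbb P(V):B_\lambda(x,x)=0\}.
$$

The variable $u=u(n,m)$ takes values in $\Omega=\Omega_\infty$. We write $\tilde u=u(n+1,m)$, $\hat u=u(n,m+1)$ and $b(u)=B(u,u)$, and use the same letter for a point and a vector representing it. The equation is

$$
\hat{\tilde u}\ \propto\ (s-p)(s-q)\langle\tilde u,\hat u\rangle\,u+(p-q)(s-q)\langle u,\hat u\rangle\,\tilde u+(q-p)(s-p)\langle u,\tilde u\rangle\,\hat u, \tag{1}
$$

where $s$ is a root of the quadratic

$$
D(s):=\begin{vmatrix} b(u)&B_p(u,\tilde u)&B_q(u,\hat u)\\ B_p(u,\tilde u)&b(\tilde u)&B_s(\tilde u,\hat u)\\ B_q(u,\hat u)&B_s(\tilde u,\hat u)&b(\hat u)\end{vmatrix}=0. \tag{2}
$$

We call (1), (2) *the model*. Formula (1) parametrises the conic of $\Omega$ through $u,\tilde u,\hat u$, placing these points at $s=\infty,p,q$. Equation (2) then selects two points of the conic. Unless stated otherwise, lattice parameters such as $p,q$ are finite and distinct, and their forms $B_p,B_q$ are non-degenerate. A generic $B$ has $N+2$ eigenvalues, two of which can be absorbed by an affine change of the lattice parameters. This leaves $N$ free constants.

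Atkinson [1] showed that Hirota's discrete KdV equation [2] is a special case of a multi-quadratic equation that is multidimensionally consistent in the sense of [3, 4]. He also identified a factorisation of discriminants, which that equation shares with the model of Adler and Veselov [5] (see also [6]). Starting from this property, Atkinson and Nieszporski [7] obtained eight consistent equations by computer algebra. The primary one is Q4\*, and the equation of [1] is A2\*. Kolesnikov [8] has recently identified several of them, including Q4\*, as superposition principles for equations of KdV type. All these equations are scalar. Multi-component consistent systems of other kinds are known, for example [9, 10], but to our knowledge no multi-component counterpart of the list in [7] has been given.

We prove the following about the model.

- For every $N$ its discriminant factorises and it is multidimensionally consistent. All its solutions on a cube of any dimension are given by a closed formula (Propositions 1 and 2).
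- Consistency does not provide Bäcklund transformations for all solutions. Generic data on two sides of an $L\times M$ rectangle give $2^{LM}$ solutions, and exactly $2^{L+M-1}$ of them admit the transformation with generic initial value (Proposition 3). This criterion appears to be new even for the equations of [1, 7].
- The case $N=1$ contains Q4\* and the equation of [1] (Proposition 4). For $N>1$ there is no closed subsystem with fewer components (Proposition 5).

Two ideas are taken from earlier work. Adler, Bobenko and Suris [11] associated a Yang–Baxter map with a pencil of conics, and showed that it stays consistent for pencils of quadrics in any dimension (see also [12]). Atkinson [13] observed that, for conics, the variables on four parallel edges of a cube for this map satisfy Q4\*. The rational system of Section 2 is the result of combining these two observations. The vertex equation (1), (2) and the analysis of its multi-valued solutions are the contribution here. No computer algebra is used, apart from one quoted result that identifies the case $N=1$ with the list in [7].

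Section 2 states the consistency property and solves the associated rational system. Section 3 relates that system to the model through the discriminant. Section 4 completes the proof of consistency and treats Bäcklund transformations. Solitons are given in Section 5, and the scalar models and Hirota's equation are recovered in Section 6. The last section discusses the number of components. Throughout, *generic* means outside a proper algebraic subset, which may depend on the finite lattice domain under consideration.

## 2. Multidimensionality

The model is unchanged by $(p,\tilde u)\leftrightarrow(q,\hat u)$. It can therefore be imposed on every quad of $\mathbb Z^d$, with a parameter $p_i$ and a shift $\mathsf T_i$ for each direction. We write $\mathsf T_I=\prod_{i\in I}\mathsf T_i$.

A generic chord $uu'$ of $\Omega$ meets $\Omega_p$ in the two points

$$
X=\big(B_p(u,u')+\sigma\big)u-b(u)u',\qquad \sigma^2=H_p(u,u'):=B_p(u,u')^2-b(u)b(u'). \tag{3}
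$$

For later use we note that, on $\Omega\times\Omega$ and for any $r$,

$$
H_p\not\equiv0,\qquad b(u)b(u')-B_p(u,u')B_r(u,u')\not\equiv0. \tag{4}
$$

Indeed, $\Omega$ spans $V$ and $B_p$ is non-degenerate, so the hyperplane sections $B_p(\cdot,u')=0$ of $\Omega$ have no component common to all $u'\in\Omega$. For generic $u'$ the section is therefore not contained in $b=0$. This gives a pair with $B_p(u,u')=0$ and $b(u)b(u')\neq0$, which proves (4).

Given $u\in\Omega$ and $X_i\in\Omega_{p_i}$ for $i=1,\dots,d$, put

$$
C_{0j}=\langle u,X_j\rangle,\qquad C_{ii}=\tfrac12\langle X_i,X_i\rangle,\qquad C_{ij}=\frac{B_{p_i}(X_i,X_j)}{p_i-p_j}\quad(i\ne j), \tag{5}
$$

and let $C_I=(C_{ij})_{i,j\in I}$.

**Proposition 1.** *Let $d\ge2$. For generic $u,\mathsf T_1u,\dots,\mathsf T_du$, the model has exactly $2^{d-1}$ solutions on the cube $\{0,1\}^d$. They are obtained by choosing one of the two points $X_i\in\Omega_{p_i}$ on each chord joining $u$ to $\mathsf T_iu$, and setting*

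$$
\mathsf T_Iu=u-\sum_{i,j\in I}\langle u,X_i\rangle\,(C_I^{-1})_{ij}\,X_j,\qquad I\subseteq\{1,\dots,d\}. \tag{6}
$$

The proof is completed in Section 4. Its first step concerns the reflections

$$
R^\lambda_X\,y=y-2\,\frac{B_\lambda(X,y)}{B_\lambda(X,X)}\,X .
$$

For $y\in\Omega_\lambda$, the point $R_X^\lambda y$ is the second intersection of the line $Xy$ with $\Omega_\lambda$. Place $X_i$ on the edges of direction $i$ and consider the rational system

$$
\mathsf T_kX_i=R^{p_i}_{X_k}X_i\quad(i\ne k),\qquad \mathsf T_ku=R^\infty_{X_k}u. \tag{7}
$$

Since $B_\lambda(X_k,X_k)=(\lambda-p_k)\langle X_k,X_k\rangle$, these reflections are defined whenever $X_k\notin\Omega$.

**Lemma 1.** *Write $X_0=u$. System (7) acts as Gaussian elimination: for $i\in\{0,\dots,d\}$ and $j\in\{1,\dots,d\}$, both different from $k$,*

$$
\mathsf T_kX_i=X_i-\frac{C_{ik}}{C_{kk}}X_k,\qquad \mathsf T_kC_{ij}=C_{ij}-\frac{C_{ik}C_{kj}}{C_{kk}}. \tag{8}
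$$

*Proof.* The first formula restates (7). For $i,j\ge1$ the entries $C_{ij}$ are characterised by the following identity in $\lambda$:

$$
B_\lambda(X_i,X_j)=(\lambda-p_j)C_{ij}+(\lambda-p_i)C_{ji}.
$$

Use it to expand $B_\lambda(\mathsf T_kX_i,\mathsf T_kX_j)$. The terms containing $\lambda-p_k$ cancel, leaving

$$
(\lambda-p_j)\Big(C_{ij}-\frac{C_{ik}C_{kj}}{C_{kk}}\Big)+(\lambda-p_i)\Big(C_{ji}-\frac{C_{jk}C_{ki}}{C_{kk}}\Big).
$$

This proves the second formula for $i\ge1$. For $i=0$, expand $\langle\mathsf T_ku,\mathsf T_kX_j\rangle$ using $\langle X_j,X_k\rangle=C_{jk}+C_{kj}$. The result is $C_{0j}-C_{0k}C_{kj}/C_{kk}$. ∎

The outcome of eliminating a set of pivots does not depend on their order. Hence (7) is consistent in any dimension, and its solution is (6). There are two further consequences.

First, write $X,Y$ for the edge variables in the directions $p,q$, and add a third direction with parameter $\lambda$. Since $\Omega_\lambda$ spans $V$, consistency gives the zero-curvature equation

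$$
R^\lambda_{\tilde Y}R^\lambda_X=R^\lambda_{\hat X}R^\lambda_Y. \tag{9}
$$

Second, call the value of $u$ at a vertex of the cube, together with the points on the $d$ incident edges, the *star* at that vertex. Passing to an adjacent vertex is a birational involution of the irreducible variety $\Omega\times\prod_i\Omega_{p_i}$. So if one star is generic, all are. By (3) and (4), generic values at a vertex and its $d$ neighbours correspond to $2^d$ generic stars.

## 3. Discriminant factorisation

Jacobi's identity for the minors of (2) reads

$$
b(u)D=H_p(u,\tilde u)H_q(u,\hat u)-\epsilon^2,\qquad \epsilon:=B_p(u,\tilde u)B_q(u,\hat u)-b(u)B_s(\tilde u,\hat u). \tag{10}
$$

As $\epsilon$ has degree one in $s$, the discriminant factorises for every $N$:

$$
\Delta[D,s]=4\langle\tilde u,\hat u\rangle^2\,H_p(u,\tilde u)\,H_q(u,\hat u).
$$

Following [1], introduce edge variables by $\sigma_1^2=H_p(u,\tilde u)$ and $\sigma_2^2=H_q(u,\hat u)$. Then (2) can be replaced by the linear equation $\epsilon=\sigma_1\sigma_2$. By (3), choosing the signs of $\sigma_1,\sigma_2$ amounts to choosing points $X\in\Omega_p$ and $Y\in\Omega_q$ on the two chords.

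Call a quad *regular* if $b\neq0$ at its vertices, $\langle\cdot,\cdot\rangle\ne0$ on all six pairs of vertices, and the appropriate $H_p$ or $H_q$ is non-zero on each edge. A *lift* of a regular quad is a choice of points $X,\hat X,Y,\tilde Y$ on the chords $u\tilde u$, $\hat u\hat{\tilde u}$, $u\hat u$, $\tilde u\hat{\tilde u}$ with the following property:

> The four points lie on one line, which meets $\Omega_p$ in $X,\hat X$ and meets $\Omega_q$ in $Y,\tilde Y$.

This is system (7) on the quad, expressed in a form that has all the symmetries of the square.

**Proposition 2.** *A regular quad satisfies the model if and only if it has a lift. It then has exactly two lifts, and they differ on every edge. At the vertex $u$ they correspond to the two sign choices with $\sigma_1\sigma_2=\epsilon$.*

*Proof.* Number the vertices $u,\tilde u,\hat u,\hat{\tilde u}$ as $u_0,u_1,u_2,u_3$, and put $b_i=b(u_i)$ and $g_{ij}=\langle u_i,u_j\rangle$. Choose $X$ and $Y$, and rescale $u_1,u_2$ so that $X=u_0-u_1$ and $Y=u_0-u_2$. Define $t$ by $u_1-u_2\in\Omega_t$. Then

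$$
2B_p(u_0,u_1)=b_0+b_1,\qquad 2B_q(u_0,u_2)=b_0+b_2,\qquad 2B_t(u_1,u_2)=b_1+b_2, \tag{11}
$$

while $2\sigma_1=b_0-b_1$ and $2\sigma_2=b_0-b_2$. Substituting in (10) gives $\epsilon|_{s=t}=\sigma_1\sigma_2$. Thus $t$ is a root of $D$, and the two values of $\sigma_1\sigma_2$ give the two roots.

From (11) we find

$$
B_\lambda(X,Y)=(p-\lambda)g_{01}+(q-\lambda)g_{02}-(t-\lambda)g_{12}.
$$

Therefore $C_{01}=C_{11}=-g_{01}$, $C_{02}=C_{22}=-g_{02}$, and

$$
C_{12}=-g_{02}-\frac{t-p}{p-q}\,g_{12},\qquad C_{21}=-g_{01}+\frac{t-q}{p-q}\,g_{12}.
$$

Let $c_0,c_1,c_2$ be the coefficients of $u,\tilde u,\hat u$ in (1) at $s=t$. Then

$$
\det C_{\{1,2\}}=\frac{g_{12}(c_0+c_1+c_2)}{(p-q)^2},
$$

and when this is non-zero, (6) becomes

$$
\mathsf T_1\mathsf T_2u=\frac{c_0u_0+c_1u_1+c_2u_2}{c_0+c_1+c_2}.
$$

So a quad that has a lift satisfies the model with $s=t$.

Conversely, suppose the model holds with the root $s$. Exactly two of the four sign choices give $t=s$. For these, (11) and the identity $p\,c_0c_1g_{01}+q\,c_0c_2g_{02}+s\,c_1c_2g_{12}=0$ imply

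$$
b\Big(\sum c_iu_i\Big)=\Big(\sum c_i\Big)\Big(\sum c_ib_i\Big). \tag{12}
$$

The left side is non-zero because $b_3\neq0$. Hence $\sum c_i\ne0$, system (7) is defined on the quad, and it produces $u_3$. The other two sign choices give the other root, and cannot produce the same point of the conic.

There are thus exactly two lifts, and they differ on the edges at $u$. By the symmetry of the notion of lift, they differ on all four edges. ∎

In particular, the model has the Kleinian symmetry of the quad and is two-valued in each of its four arguments. Generic values at three vertices give two regular quads, because all their stars are generic. Lemma 1 and Proposition 2 together show that (6) solves the model. It remains to show that there are no other solutions on the cube.

## 4. Bäcklund transformations

A Bäcklund transformation $u\mapsto\bar u$ with parameter $r$ is defined by imposing the model on the vertical quads

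$$
(u,\tilde u,\bar u,\tilde{\bar u})\ \text{with parameters }(p,r),\qquad (u,\hat u,\bar u,\hat{\bar u})\ \text{with parameters }(q,r). \tag{13}
$$

Each quad has its own pair of lifts, and the question is whether these can be made to agree.

**Lemma 2.** *Let $u,\tilde u,\hat u,\bar u$ be generic, and let the model hold on the bottom face and the four side faces of a cube. Then each lift of the bottom face extends uniquely to lifts of the side faces that agree on all shared edges.*

*Proof.* The three faces at $u$ are regular. Lifts of the two faces along $u\tilde u$ can be chosen to agree on that edge, giving a generic star at $u$ and hence at $\tilde u$. So the remaining side face at $\tilde u$ is regular, and the same holds at $\hat u$.

Fix a lift of the bottom face, and lift each side face so as to agree with it on their common edge. Write $R$ for $R^r$. The vertical edge above a vertex $u_i$ receives two points of $\Omega_r$, one from each adjacent side face. They are either equal or exchanged by $R_{u_i}$. Put $\nu_i=0$ or $1$ accordingly. We must show that every $\nu_i$ is zero.

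Across a side face, the point on the vertical edge is transported by the reflection in the point on the bottom edge. Carry the point $Z$ above $u$ once around the cube. By (9), $Z$ is a fixed point in $\mathbb P(V)$ of

$$
G=R_{w_0}^{\nu_0}R_{w_2}^{\nu_2}R_{w_3}^{\nu_3}R_{w_1}^{\nu_1},
$$

where

$$
w_0=u,\qquad w_1=R_X\tilde u,\qquad w_2=R_Y\hat u,\qquad w_3=R_XR_{\tilde Y}\hat{\tilde u}.
$$

These vectors depend only on the bottom face, whereas $Z$ is a generic point of $\Omega_r$. It follows that $G=\pm1$.

From $\tilde u=R_X^\infty u$ we obtain

$$
R_X^r\tilde u=u-\frac{2B_p(u,X)}{B_r(X,X)}\,X. \tag{14}
$$

With $X=u-\tilde u$ we have $B_p(u,X)=\sigma_1\ne0$, and likewise for $Y$. So $w_0,w_1,w_2$ are linearly independent. By the symmetry of the quad and (9), any three of the $w_i$ are independent. All four lie in the three-dimensional space $U$ spanned by the bottom face. Moreover, (11) and (14) give

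$$
B_r(w_0,w_1)=\frac{b(u)b(\tilde u)-B_p(u,\tilde u)B_r(u,\tilde u)}{(p-r)\langle u,\tilde u\rangle},
$$

which is non-zero by (4). The same holds for any two adjacent vertices.

Suppose that $G$ has $j\geq1$ factors. A product of reflections in $j$ independent vectors has a fixed subspace of codimension exactly $j$. This excludes $G=1$ for $j\le3$. It also excludes $G=1$ for $j=4$, since a product of three of the reflections would then equal the fourth.

If $G=-1$, then $V=U$ because the image of $G-1$ lies in $U$. Taking determinants shows that $j$ is odd, so $j=3$. Three reflections with product $-1$ commute, and so their vectors are mutually orthogonal. But two of any three vertices are adjacent, which is a contradiction. Hence $j=0$. ∎

*Proof of Proposition 1.* The case $d=2$ follows from Proposition 2. For $d=3$, Lemma 2 shows that every solution comes from exactly two stars at the origin, with opposite signs $\pm(\sigma_1,\sigma_2,\sigma_3)$. In particular, a solution is determined by the data together with the three values $\mathsf T_i\mathsf T_ju$.

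For general $d$, a solution determines each product $\sigma_i\sigma_j$ at the origin. By the case $d=3$, these products are compatible on every triple of directions. They therefore come from a choice of signs that is unique up to a common factor $-1$. The solution agrees with the corresponding formula (6) for $|I|\le2$. It agrees for larger $I$ by induction, applying the case $d=3$ to a three-dimensional face with top vertex $I$.

Finally, different collections of products $\sigma_i\sigma_j$ give different solutions, and there are $2^{d-1}$ such collections. ∎

On a planar domain the situation is different. At an interior vertex of a regular solution, evaluate $\epsilon$ from (10) on each of the four surrounding quads, with that vertex in the role of $u$. Label the four values by compass directions. By (10),

$$
\epsilon_{NE}\,\epsilon_{SW}=\pm\,\epsilon_{NW}\,\epsilon_{SE}. \tag{15}
$$

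By Proposition 2, the sign is $+$ exactly when the four quads have lifts that agree on their common edges. We call a solution *coherent* if this holds at every interior vertex, borrowing the term that Leaf [14] uses for the Kashaev equation.

**Proposition 3.** *Prescribe generic values of $u$ on the two sides through the origin of the rectangle $\{0,\dots,L\}\times\{0,\dots,M\}$, where $L,M\ge1$.*

*(i) The model has $2^{LM}$ solutions. All are regular, and exactly $2^{L+M-1}$ are coherent.*

*(ii) Let $u$ be one of these solutions, and let $\bar u(0,0)$ be generic. Then system (13) has a solution if and only if $u$ is coherent. In that case it has exactly two, and both satisfy the model.*

For $N=1$ the two counts in (i), and the existence of an extra constraint at each vertex, were noted in [7, Section 5]. Part (ii) identifies that constraint as the exact obstruction to Bäcklund transformations.

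*Proof.* (i) Moving a staircase path across one quad is a correspondence that is generically finite and dominant in both directions. So the values on every staircase path are generic, and each quad offers two regular choices.

If the lower-left corner of a quad is an interior vertex, the two choices give opposite values of $\epsilon_{NE}$, so exactly one of them gives the sign $+$ in (15). The remaining $L+M-1$ quads are unconstrained.

(ii) Suppose (13) has a solution. Along any edge, the values of $\bar u$ are related by a correspondence that is generically finite and dominant in both directions. Hence Lemma 2 applies to the cube above each quad.

At an interior vertex, fix one of the two points of $\Omega_r$ on the vertical edge. Each of the four surrounding cubes has a unique lift of its bottom and side faces that contains this point. Adjacent cubes agree on their common side face, and so on its bottom edge. The four bottom quads therefore have compatible lifts, and $u$ is coherent.

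Conversely, suppose $u$ is coherent. Lifting the quads row by row gives a lift of the whole rectangle. Choose a point $Z\in\Omega_r$ on the chord $u\bar u$ at the origin, and extend it by

$$
\tilde Z=R_X^rZ,\qquad \hat Z=R_Y^rZ,\qquad \bar u=R_Z^\infty u .
$$

The linear equations for $Z$ are compatible by (9). Every cube has a generic star, so all six of its faces satisfy the model. The two choices of $Z$ give different solutions by Proposition 2, and Lemma 2 shows that there are no others. ∎

## 5. Multi-soliton solutions

Formula (6) gives solitons for every pencil. Take a generic two-dimensional subspace of $V$, with a basis $e,f$ that is orthogonal for both $B$ and $\langle\cdot,\cdot\rangle$. For $\lambda\in\mathbb C\cup\{\infty\}$ choose $\lambda_*$ with

$$
\lambda_*^2=-\frac{B_\lambda(f,f)}{B_\lambda(e,e)},
$$

so that $f\pm\lambda_*e\in\Omega_\lambda$. With $\varepsilon=(-1)^{n+m}$, the points

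$$
X=f+\varepsilon p_*e,\qquad Y=f+\varepsilon q_*e
$$

solve the edge equations in (7), because they all lie on one line. A short calculation gives

$$
R_X^\lambda(f\pm\varepsilon\lambda_*e)=\Big(\frac{p_*-\lambda_*}{p_*+\lambda_*}\Big)^{\pm1}(f\mp\varepsilon\lambda_*e).
$$

The general solution of $\tilde\Psi=R_X^\lambda\Psi$, $\hat\Psi=R_Y^\lambda\Psi$ is therefore

$$
\Psi_\lambda=z_\lambda+A_\lambda\,\rho_\lambda\,(f+\varepsilon\lambda_*e)+A'_\lambda\,\rho_\lambda^{-1}(f-\varepsilon\lambda_*e),\qquad
\rho_\lambda=\Big(\frac{p_*-\lambda_*}{p_*+\lambda_*}\Big)^{n}\Big(\frac{q_*-\lambda_*}{q_*+\lambda_*}\Big)^{m}.
$$

Here $A_\lambda,A'_\lambda$ are constants, and $z_\lambda$ is a constant vector that is $B_\lambda$-orthogonal to $e$ and $f$. We impose

$$
B_\lambda(z_\lambda,z_\lambda)+4A_\lambda A'_\lambda B_\lambda(f,f)=0,
$$

which says that $\Psi_\lambda\in\Omega_\lambda$.

Choose Bäcklund parameters $k_1,\dots,k_K$. The $K$-soliton solution on the background $\Psi_\infty$ is

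$$
u=\Psi_\infty-\sum_{i,j=1}^K\langle\Psi_\infty,\Psi_{k_i}\rangle\,(C^{-1})_{ij}\,\Psi_{k_j},
$$

where $C$ is the $K\times K$ matrix (5) formed with $X_i=\Psi_{k_i}$ and $p_i=k_i$.

By Lemma 1, this is the vertex variable of a solution of (7). The free constants amount to a generic star at any chosen vertex. So any given quad is regular for generic constants, and it satisfies the model by Proposition 2. The plane-wave factors $\rho_\lambda$ have the same form as those in [1].

## 6. Relationship with the scalar models and Hirota's equation

Write vectors of $V$ as $(\alpha,x,\beta)$ with $x\in\mathbb C^N$, and take the form $\alpha\beta'+\alpha'\beta-2x\cdot x'$ for $\langle\cdot,\cdot\rangle$. Then $\Omega$ is parametrised by $u=(1,x,x\cdot x)$, and

$$
\langle u,u'\rangle=(x-x')\cdot(x-x').
$$

### The scalar models

For $N=1$ the form $B$ is a symmetric biquadratic $B(x,x')$, and $H_p=(x-x')^2h_p$ with

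$$
h_p=h_0+2pB+p^2(x-x')^2 .
$$

For the following choices of $B$, expansion shows that $h_p$ is proportional to the edge biquadratic of the indicated equation in [7]. The lattice parameter of [7] is denoted here by $P$, and $\kappa=c^2+c^{-2}$.

| Equation | $B(x,x')$ | $h_0$ | $p$ |
|---|---|---|---|
| Q4\* | $1+x^2x'^2-\kappa xx'$ | $\kappa(1+x^2x'^2)-(x+x')^2$ | $(c^{-1}-c^2P)/(P-c)$ |
| Q3\* | $xx'-\delta^2$ | $\delta^2$ | $1/(1-P)$ |
| Q2\* | $(x+x')/2$ | $1/4$ | $-1/(2P)$ |
| Q1\* | $1$ | $0$ | $-2/P$ |

**Proposition 4.** *For these choices and generic lattice parameters, the model is the indicated equation of [7].*

*Proof.* We use [7, Proposition 1]. It states that a multi-quadratic polynomial with the Kleinian symmetry, whose discriminant in $x_3$ is proportional to $(x_1-x_2)^2h_p(x_0,x_1)h_q(x_0,x_2)$ with the edge factors from one of its families at generic parameter values, is unique up to scale and defines the corresponding equation.

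For $N=1$, formula (1) says that

$$
s=\frac{p(x_3-x_2)(x_1-x_0)-q(x_3-x_1)(x_2-x_0)}{(x_3-x_0)(x_1-x_2)} .
$$

Substitute this into $D$ and $\epsilon$, and define

$$
\mathcal Q=\frac{(x_3-x_0)^2D}{(x_0-x_1)^2(x_0-x_2)^2},\qquad E=\frac{(x_3-x_0)\,\epsilon}{(x_0-x_1)(x_0-x_2)} .
$$

The function $\epsilon$ vanishes at $x_1=x_0$, where $s=q$, and at $x_2=x_0$, where $s=p$. Hence $E$ is a polynomial. By (10),

$$
b_0\mathcal Q=(x_3-x_0)^2h_ph_q-E^2 .
$$

Since $b_0$ is coprime to $(x_0-x_1)(x_0-x_2)$, it follows that $\mathcal Q$ is a polynomial, and counting degrees shows that it is multi-quadratic. The polynomial $E$ has degree one in $x_3$, and equals $(p-q)b_0(x_1-x_2)$ at $x_3=x_0$. Therefore

$$
\Delta[\mathcal Q,x_3]=4(p-q)^2(x_1-x_2)^2h_ph_q .
$$

We also have

$$
\mathcal Q|_{x_3=x_0}=-(p-q)^2b_0(x_1-x_2)^2,\qquad \mathcal Q|_{x_2=x_1}=-(p-q)^2b_1(x_3-x_0)^2. \tag{16}
$$

These restrictions exclude any factor of $\mathcal Q$ independent of $x_3$. The discriminant is not a square, so $\mathcal Q$ is irreducible. By Proposition 2 its zero set has the Kleinian symmetry. Thus $\mathcal Q$ is invariant up to a constant factor, and (16) shows that this factor is $1$. ∎

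As shown in [7], the equations A2\* and A1\* are non-autonomous point transforms of Q3\* with $\delta=0$ and of Q1\*, while H3\* and H2\* are limiting cases. In particular, the equation of [1] is the case $B=xx'$ in the variable $v=x^{(-1)^{n+m}}$. A lattice parameter $p'$ of [1] corresponds to $p=2/(2+p')$.

### A vector form of Hirota's equation

Now take $B=x\cdot x'$ for arbitrary $N$. The values $\pm2$ at which the equation of [1] becomes reducible correspond to $p=\frac12$ and $q=\infty$.

To take the limit $q\to\infty$, put $s=p+(q-p)\theta$. Then (1) becomes

$$
\hat{\tilde u}\propto(\theta-1)W+\theta\langle u,\tilde u\rangle\hat u,\qquad W=\theta\langle\tilde u,\hat u\rangle u-\langle u,\hat u\rangle\tilde u ,
$$

and the coefficient of $q^2$ in $D$ is $-B_p(W,W)$. So the limiting equation says that the chords $u\tilde u$ and $\hat u\hat{\tilde u}$ meet at a point $W$ of $\Omega_p$.

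At $p=\frac12$ this quadric is the union of the hyperplanes $\Pi_0=\{\alpha=0\}$ and $\Pi_1=\{\beta=0\}$. The equation is therefore reducible for every $N$. On $\Pi_0$ we have $W\propto u-\tilde u$ and $\hat{\tilde u}=R_W^\infty\hat u$. The case of $\Pi_1$ is the same after the inversion $x\mapsto x^{-1}:=x/(x\cdot x)$.

Impose $W\in\Pi_{n+m}$, with the index taken modulo 2. Put $v=x$ at even vertices and $v=x^{-1}$ at odd vertices. The result is the autonomous equation

$$
\hat{\tilde v}=\hat v^{-1}+\frac{(v-\tilde v^{-1})\cdot(v+\tilde v^{-1}-2\hat v^{-1})}{(v-\tilde v^{-1})\cdot(v-\tilde v^{-1})}\,(v-\tilde v^{-1}),\qquad v\in\mathbb C^N. \tag{17}
$$

For $N=1$ this is Hirota's equation $v-\hat{\tilde v}=1/\hat v-1/\tilde v$.

Equation (17) inherits a Lax pair. Let $X$ be the point where the chord $u\tilde u$ meets $\Pi_{n+m+1}$. Then (17) says that $\hat X=W$. In other words, the line $u\tilde u$ meets $\Omega_{1/2}$ in $X,\hat X$ and meets $\Omega_\infty$ in $u,\tilde u$.

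Identity (9) does not depend on how the pencil is parametrised, and its proof does not use the non-degeneracy of $B_p$ or $B_q$. It therefore applies with $Y=u$, and gives

$$
R^\lambda_{\tilde u}R^\lambda_X=R^\lambda_{\hat X}R^\lambda_u .
$$

Conversely, this identity determines $\hat X$ from $X,u,\tilde u$, and so implies (17).

## 7. Discussion: multi-component models

### The number of components

Multi-component consistent systems can be built from decoupled or triangular copies of a scalar equation. Such systems project to systems with fewer components. The model does not.

**Proposition 5.** *Let $\phi:\Omega\dashrightarrow\mathbb C^k$ be a rational map of generic rank $k\geq1$. Suppose that, on generic quads satisfying the model, $\phi(\hat{\tilde u})$ is an algebraic function of $\phi(u),\phi(\tilde u),\phi(\hat u)$. Then $k=N$.*

*Proof.* For generic $u$, the map $\pi_u:Y\mapsto R_Y^\infty u$ from $\Omega_q$ to $\Omega$ is dominant and two-to-one, and it is invariant under $R_u^q$. Let $F_u=\ker d(\phi\circ\pi_u)$, a rational distribution of rank $N-k$ on $\Omega_q$.

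By (7) we have $\hat u=\pi_u(Y)$ and $\hat{\tilde u}=\pi_{\tilde u}(R_X^qY)$. The hypothesis therefore implies that $R_X^q$ carries $F_u$ to $F_{\tilde u}$. Since $F_{\tilde u}$ is invariant under $R^q_{\tilde u}$, the distribution $F_u$ is invariant under $R_w^q$ for $w=R_X^q\tilde u$. This holds for generic $X\in\Omega_p$, and $w$ is given by (14) with $r=q$.

These vectors $w$ span $V$. Otherwise some linear form $\xi\neq0$ annihilates them all, and then the quadratic form

$$
\xi(u)B_q(X,X)-2B_p(u,X)\,\xi(X)
$$

vanishes on $\Omega_p$. The product $B_p(u,\cdot)\,\xi$ would then be a singular member of the pencil. There are only finitely many such members, so this is impossible for generic $u$.

The vectors $w$ form an irreducible family whose Gram matrix has full rank. Hence the angle between two of them, which is zero when they coincide, is not constant. For a Zariski-dense set of pairs $w,w'$, the product $R_w^qR_{w'}^q$ is thus a rotation of infinite order in their plane.

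The stabiliser of $F_u$ in $O(B_q)$ is an algebraic subgroup, so its Lie algebra contains these $w\wedge w'$. They span $\mathfrak{so}(B_q)$. As the stabiliser also contains a reflection, it is the whole of $O(B_q)$.

This group is transitive on $\Omega_q$. Its isotropy subgroup acts irreducibly on the tangent space, as the full conformal orthogonal group. So $F_u$ has rank $0$ or $N$, and $k\ge1$ forces $k=N$. ∎

### Intersections of two quadrics

Let $u$ be a vector solution of (7). The points $(u,z,z')=(u,1,b(u))$ of $\mathbb P^{N+3}$ lie on the two quadrics

$$
\langle u,u\rangle=0,\qquad B(u,u)=zz'.
$$

By (12), each quad remains planar in this larger space. By (11), an edge with parameter $p$ is contained in the quadric $B_p(u,u)=zz'$.

Coherent solutions are therefore projections of quadrilateral lattices in an intersection of two quadrics, in the sense of Doliwa [15]; compare also [16]. In this picture the fourth vertex is simply the fourth point at which a plane meets that intersection. The two-valuedness arises from forgetting the coordinates $z,z'$.

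### Conclusion

Discriminant factorisation and multidimensional consistency persist together for any number of components, with Q4\* and the equation of [1] as the one-dimensional cases. The multi-valued equation is consistent on every cube, but on a planar domain only its coherent solutions admit Bäcklund transformations with a free initial value. We have not determined the degree growth of the incoherent branches, and it would be interesting to know whether it is exponential.

## References

[1] J. Atkinson, A multidimensionally consistent version of Hirota's discrete KdV equation, arXiv:1112.6205.

[2] R. Hirota, Nonlinear partial difference equations I, *J. Phys. Soc. Japan* **43** (1977) 1424.

[3] F. W. Nijhoff and A. J. Walker, The discrete and continuous Painlevé VI hierarchy and the Garnier systems, *Glasgow Math. J.* **43A** (2001) 109.

[4] A. I. Bobenko and Yu. B. Suris, Integrable systems on quad-graphs, *Int. Math. Res. Not.* (2002) 573.

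[5] V. E. Adler and A. P. Veselov, Cauchy problem for integrable discrete equations on quad-graphs, *Acta Appl. Math.* **84** (2004) 237.

[6] P. Kassotakis and M. Nieszporski, Families of integrable equations, *SIGMA* **7** (2011) 100.

[7] J. Atkinson and M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, *Int. Math. Res. Not.* (2014) 4215; arXiv:1204.0638.

[8] M. P. Kolesnikov, Multi-quadratic equations associated with KdV-type equations, arXiv:2611.14361.

[9] A. P. Kels, Extended Z-invariance for integrable vector and face models and multi-component integrable quad equations, arXiv:1812.10893.

[10] D.-D. Zhang, P. H. van der Kamp and D.-J. Zhang, Multi-component extension of CAC systems, arXiv:1912.00713.

[11] V. E. Adler, A. I. Bobenko and Yu. B. Suris, Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings, *Comm. Anal. Geom.* **12** (2004) 967; arXiv:math/0307009.

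[12] V. Dragović and M. Radnović, Billiard algebra, integrable line congruences, and double reflection nets, arXiv:1112.5860.

[13] J. Atkinson, Idempotent biquadratics, Yang–Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613.

[14] A. Leaf, The Kashaev equation and related recurrences, arXiv:1805.04197.

[15] A. Doliwa, Quadratic reductions of quadrilateral lattices, *J. Geom. Phys.* **30** (1999) 169.

[16] A. I. Bobenko and A. Y. Fairley, Circular nets with spherical parameter lines and terminating Laplace sequences, arXiv:2312.04341.
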